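\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sq}{\mathbb{S}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator*{\avg}{avg}

\title{Quadratic colourings determine which sets are canonically Ramsey}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A finite set of points \(X\) is \textit{canonically Ramsey} if every colouring of a Euclidean space of high enough dimension, with any number of colours, contains a monochromatic or a rainbow copy of \(X\). After a series of special cases, Sagdeev recently proved that all Ramsey sets have this property, announced that the converse fails, and left open the problem of characterising the canonically Ramsey sets. We prove a canonical Ramsey theorem that applies to every finite configuration. From it we deduce a characterisation in terms of colourings of a single abelian group. For sets with algebraic coordinates, it says that only colourings by distance from the origin need be tested. As applications, we show that any \(d+2\) points in general position in \(\R^d\) are canonically Ramsey, as are any four points not on a line, and that \(\R^d\) contains non-spherical canonically Ramsey sets of exponential size.
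\end{abstract}

\section{Introduction}

A \textit{configuration} is a finite subset of a Euclidean space, and a \textit{copy} of it is its image under an isometry. A \textit{colouring} may use any set of colours, while an \textit{\(r\)-colouring} uses at most \(r\). A coloured set is \textit{monochromatic} if it has one colour, and \textit{rainbow} if no colour is repeated. We call a configuration \(X\) \textit{\(r\)-Ramsey} if, for some \(n\), every \(r\)-colouring of \(\R^n\) contains a monochromatic copy of \(X\), and \textit{Ramsey} if this holds for all \(r\). We call it \textit{canonically Ramsey} if, for some \(n\), every colouring of \(\R^n\) contains a monochromatic or a rainbow copy of \(X\).

Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus \cite{egmrss} proved that every Ramsey set lies on a sphere. Their proof uses \textit{spherical} colourings, in which the colour of \(x\) depends only on \(|x|\). Frankl and R\"odl \cite{fr} showed that simplices are Ramsey, and K\v{r}\'{\i}\v{z} \cite{kriz} showed the same for sets with a transitive soluble symmetry group. This year, P\'alv\"olgyi \cite{pal} found a subset of a circle that is not Ramsey, and OpenAI \cite{openai} then classified the Ramsey sets by an algebraic condition which we recall below.

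The canonical problem goes back to Mao, Ozeki, and Wang \cite{mow}. Positive results followed for various triangles and for squares \cite{cx}, for hypercubes \cite{gst}, for all triangles and rectangles \cite{fang}, and for cuboids \cite{cuboids}, simplices \cite{gsxy}, and products of simplices \cite{products}. Randall Shaw \cite{pentagon} then treated regular polygons with a prime number of sides, and Sagdeev \cite{sagdeev} used the classification in \cite{openai} to prove that every Ramsey set is canonically Ramsey.

Much less is known about sets that are not Ramsey. A canonically Ramsey set \(X\) must be \((|X|-1)\)-Ramsey, which rules out \(\{0,1,2,3\}\) \cite{egmrss,cuboids}. Cheng and Xu \cite{cx} showed that spherical colourings cannot rule out \(\{0,1,2\}\), and Sagdeev \cite[Appendix A]{sagdeev} has sketched a proof that this set is in fact canonically Ramsey. He records the characterisation of the canonically Ramsey sets as open. Our aim is to give one.

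Let \(\Sq=\Sym^2_{\Q}(\R)\) be the symmetric square of \(\R\) as a rational vector space. It is spanned by symbols \(u\odot v\), for \(u,v\in\R\), subject only to symmetry and \(\Q\)-bilinearity. A \textit{formal norm} on \(\R^d\) is a map \(q:\R^d\to\Sq\) given by a finite sum
\begin{equation}\label{eq:formal}
q(x)=\sum_k f_k(x)\odot g_k(x),
\end{equation}
where the \(f_k,g_k\) are real affine functions such that \(\sum_k f_k(x)g_k(x)-|x|^2\) is affine. The basic example is \(\sum_i x_i\odot x_i\). In this language, the theorem of \cite{openai} says that \(X\) is Ramsey if and only if some formal norm is constant on \(X\). Our main result is the following:

\begin{theorem}\label{thm:char}
Let \(X\subset\R^d\) be a configuration.
\begin{enumerate}
\item[(i)] \(X\) is canonically Ramsey if and only if, for every colouring \(\psi\) of \(\Sq\), there is a formal norm \(q\) such that \(\psi\circ q\) is constant or injective on \(X\).
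\item[(ii)] \(X\) is \(r\)-Ramsey if and only if, for every \(r\)-colouring \(\psi\) of \(\Sq\), there is a formal norm \(q\) such that \(\psi\circ q\) is constant on \(X\).
\end{enumerate}
If \(X\) has algebraic coordinates, both statements remain true with \(\R\) in place of \(\Sq\), and the functions \(|x|^2+a\cdot x+b\) in place of the formal norms.
\end{theorem}

So for an algebraic configuration, spherical colourings are the only obstruction, and the geometric question becomes one about a system of linear equations. In fact, we prove more, by finding the canonical colourings of an arbitrary configuration. The \textit{levels} of \(q\) on \(X\) are the non-empty sets \(X\cap q^{-1}(\sigma)\). A point of a coloured set is \textit{isolated} in that set if no other point of it has the same colour.

\begin{theorem}\label{thm:canon}
For any configuration \(X\subset\R^d\) and any formal norm \(q\) on \(\R^d\), there is some \(n\) such that every colouring of \(\R^n\) contains a copy of \(X\) in which each level of \(q\) either is monochromatic or consists of isolated points. For each \(r\), there is also some \(n\) such that every \(r\)-colouring of \(\R^n\) contains a copy of \(X\) in which each level is monochromatic.
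\end{theorem}

If \(X\) has algebraic coordinates, the levels can be taken to be its intersections with the spheres about the origin. The case of a single level recovers Sagdeev's theorem and the sufficiency of the condition in \cite{openai}. Our proof assumes neither result, although it borrows ideas from both.

Theorem \ref{thm:char} lets us bring additive methods to bear, and these show that the canonically Ramsey sets form a far larger class than the Ramsey sets. Points of \(\R^d\) are in \textit{general position} if no \(d+1\) of them lie in a hyperplane.

\begin{theorem}\label{thm:circuit}
\leavevmode
\begin{enumerate}
\item[(i)] Any \(d+2\) points in general position in \(\R^d\) are canonically Ramsey.
\item[(ii)] A set of \(d+2\) points that affinely spans \(\R^d\) is canonically Ramsey if and only if it is \((d+1)\)-Ramsey.
\item[(iii)] Any four points that are not all collinear are canonically Ramsey.
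\end{enumerate}
\end{theorem}

Almost none of the sets in (i) lies on a sphere, so almost none is Ramsey. We will see that five points in general position in the plane need not be canonically Ramsey. In view of (ii), one might hope that being \((|X|-1)\)-Ramsey is always enough. Our last result shows that this is far from true, and also that non-spherical examples can be very large.

\begin{theorem}\label{thm:large}
\leavevmode
\begin{enumerate}
\item[(i)] There is some \(c>0\) such that, for all large \(d\), the space \(\R^d\) contains a non-spherical canonically Ramsey set with at least \(e^{cd}\) points.
\item[(ii)] For any \(\varepsilon>0\), there are arbitrarily large configurations \(X\) that are \(\lceil|X|^{2-\varepsilon}\rceil\)-Ramsey but not canonically Ramsey.
\end{enumerate}
\end{theorem}

\section{Notation and outline}

Write \(\sigma\mapsto\bar\sigma\) for the \(\Q\)-linear map \(\Sq\to\R\) sending \(u\odot v\) to \(uv\). Let \(E\) be a real vector space of finite positive dimension. We call \(q:E\to\Sq\) \textit{quadratic} if it has the form \eqref{eq:formal} for some affine functions \(f_k,g_k\). Quadratic maps include the constants, and are closed under rational linear combinations and under precomposition with affine maps.

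If the homogeneous part of degree two of the polynomial \(\bar q\) is positive definite, we call \((E,q)\) a \textit{marked space}. We take that part as the squared Euclidean norm on \(E\), so that \(q\) is a formal norm. A product of marked spaces is marked by \(q(x)+q'(x')\). A \textit{morphism} \((E,q)\to(E',q')\) is an affine map \(\phi\) with \(q'\circ\phi=q\). Since then \(\bar q'\circ\phi=\bar q\), every morphism is an isometric embedding.

We make two simple observations. First, for each \(\sigma\in\Sq\) there is a formal norm \(p_\sigma\) on \(\R\) with
\[p_\sigma(0)=0\quad\text{and}\quad p_\sigma(1)=\sigma.\]
Indeed, if \(\sigma-1\odot1=\sum_k u_k\odot v_k\), we may take \(p_\sigma(t)=t\odot t+\sum_k(tu_k)\odot v_k\). Secondly, the colourings of any set, viewed as equivalence relations, form a compact space, as do its \(r\)-colourings. So if every colouring satisfies one of a family of conditions, each depending on the partition induced on a finite set, then a fixed finite subfamily suffices. We refer to this as \textit{compactness}.

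The proof of Theorem \ref{thm:canon} treats one level at a time. This is possible because we find all our copies by morphisms, which send levels into levels, so that no step disturbs any other. In Section \ref{sec:sym}, we make a finite colouring invariant under permuting coordinates, at a scale known in advance. In Section \ref{sec:mono}, we combine this with Gallai's theorem to make one level monochromatic. In Section \ref{sec:canon}, we remove the bound on the number of colours, and deduce Theorems \ref{thm:canon} and \ref{thm:char}.

For \(d+2\) points spanning \(\R^d\), Theorem \ref{thm:char} leaves a single linear equation to be solved. We solve it in Section \ref{sec:solve} using Kneser's theorem on sumsets. Section \ref{sec:large} uses the same framework to prove Theorem \ref{thm:large}.

\section{Finding a symmetric subcube}\label{sec:sym}

The arguments of \cite{kriz,pentagon} gain invariance by concatenating cyclic shifts. We need invariance under all permutations, and obtain it from an identity in groups. A \textit{word of degree \(D\)} over a group \(\Gamma\) is a formal product \(W(z_1,\dots,z_n)\) of elements of \(\Gamma\) and variables, in which each variable occurs exactly \(D\) times. Inverses of variables are not allowed. The word is \textit{symmetric on} \(A\subset\Gamma\) if its value at any \(a\in A^n\) is unchanged by permuting the entries of \(a\).

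\begin{lemma}\label{lem:group}
For any \(k,n\geq1\), there is some \(D=D(k,n)\geq1\) such that, for any group \(\Gamma\) and any non-empty \(A\subset\Gamma\) of size at most \(k\), some word of degree \(D\) in \(n\) variables is symmetric on \(A\).
\end{lemma}
\begin{proof}
We induct on \(n\), taking \(W=z_1\) when \(n=1\). For \(n\geq2\), we maintain formal products \(F_1,\dots,F_n\) satisfying
\begin{equation}\label{eq:equiv}
F_l(a_{\tau(1)},\dots,a_{\tau(n)})=F_{\tau(l)}(a)
\end{equation}
for all \(a\in A^n\) and all permutations \(\tau\). Initially, \(F_l=z_l\).

Given \(a\in A^n\) and \(i\neq j\), we make the following step. The \(F_l\) take at most \(nk^n\) values on \(A^n\). Let \(V\) be a word in \(n-1\) variables, of degree \(D'=D(nk^n,n-1)\), that is symmetric on the set of these values. Define the one-variable word \(U(t)=V\bigl(t,(F_l(a))_{l\neq i,j}\bigr)\), write \(\alpha=F_i(a)\) and \(\beta=F_j(a)\), and replace each \(F_l\) by
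\[F'_l=U(F_l)\cdot U(\alpha)^{-1}\cdot V\bigl((F_p)_{p\neq l}\bigr).\]
The middle factor is a constant. By the symmetry of \(V\), this step preserves \eqref{eq:equiv}, and also preserves every equality \(F_l(a')=F_p(a')\) with \(a'\in A^n\). Moreover,
\[F'_i(a)=U(\alpha)U(\alpha)^{-1}U(\beta)=U(\beta)U(\alpha)^{-1}U(\alpha)=F'_j(a).\]

We make exactly \(n^2k^n\) steps, using each triple \((a,i,j)\) at least once. At the end, all the \(F_l\) agree on \(A^n\), so \(F_1\) is symmetric on \(A\) by \eqref{eq:equiv}. In each step, every \(F_p\) is substituted exactly \(D'\) times into every \(F'_l\). Hence all variables occur equally often in \(F_1\), and the number of occurrences depends only on \(k\) and \(n\).
\end{proof}

The next lemma is a form of the block sets conjecture of Leader, Russell, and Walters \cite{lrw}, though for us it is only a tool. The idea of realising group identities by actual strings through ultrafilters is taken from \cite{openai}.

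\begin{lemma}\label{lem:cube}
For any finite non-empty alphabet \(A\) and any \(n,r\geq1\), there are \(D,N\geq1\) with the following property. For every \(r\)-colouring of \(A^N\), there is a string \(W\) of length \(N\), made of letters of \(A\) and exactly \(D\) occurrences of each of \(z_1,\dots,z_n\), such that the colour of \(W(a)\) is unchanged by permuting the entries of \(a\in A^n\).
\end{lemma}
\begin{proof}
Take \(D=D(|A|,n)\). If no \(N\) works, we may combine a counterexample for each \(N\) into one \(r\)-colouring \(\chi\) of the free monoid \(A^*\). It therefore suffices to find a suitable string, of any length, for such a \(\chi\).

We use standard facts about the Stone--\v{C}ech compactification \(\beta A^*\) \cite{hs}. It is a semigroup in which \(A^*\) is dense, and \(\chi\) extends continuously to it. The map \(g\mapsto wgp\) is continuous for all \(w\in A^*\) and \(p\in\beta A^*\). Finally, there is an idempotent \(e\) for which \(\Gamma=e(\beta A^*)e\) is a group with identity \(e\).

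Apply Lemma \ref{lem:group} to \(\{eae:a\in A\}\). Since \(ge=eg=g\) for \(g\in\Gamma\), we obtain \(g_0,\dots,g_L\in\Gamma\), and indices \(i_1,\dots,i_L\) taking each value \(D\) times, such that
\[g_0a_{i_1}g_1\cdots a_{i_L}g_L\]
is a symmetric function of \(a\in A^n\). We replace \(g_0,\dots,g_L\) by elements of \(A^*\), from left to right. When we reach \(g_j\), everything to its left lies in \(A^*\), so the colour of the product is a continuous function of \(g_j\). Thus we may choose the replacement so as to preserve this colour for each of the finitely many \(a\). The resulting string is as desired.
\end{proof}

\section{Finding a monochromatic level}\label{sec:mono}

Throughout this section, \((E,q)\) is a marked space, and \(C\subset E\) is a finite non-empty set on which \(q\) vanishes. A \textit{weighting} is a finite formal sum \(\mu=\sum\mu(f)[f]\) of real affine functions on \(E\), with rational coefficients. We write \(\mu=\mu^+-\mu^-\) for its decomposition into positive and negative parts, call \(\sum\mu(f)\) its \textit{mass}, and set
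\[\mu_x=\sum_f\mu(f)[f(x)],\qquad q_\mu(x)=\sum_f\mu(f)\,f(x)\odot f(x),\qquad \cost(\mu)=\sum_f\mu^-(f)|\nabla f|^2.\]
Here \(\mu_x\) is a formal sum of real numbers. Formal sums are multiplied by the rule \([f][g]=[f+g]\).

The following lemma is essentially contained in \cite[Sections 3--4]{openai}. We include a short proof along the same lines.

\begin{lemma}\label{lem:weight}
For any \(\varepsilon>0\), there is a weighting \(\mu\) such that \(q_\mu=q\), \(\cost(\mu)<\varepsilon\), and \(\mu_x=0\) for all \(x\in C\).
\end{lemma}
\begin{proof}
We first ignore the cost. Write \(q\) as in \eqref{eq:formal}, and let \(\Lambda\) be the additive group generated by the \(f_k\) and \(g_k\), which is free abelian of finite rank. Let \(R=\Q[\Lambda]\), a Noetherian ring, and let \(\mm\) be its augmentation ideal. For each \(j\), the map \([f]\mapsto\exp f\) identifies \(R/\mm^j\) with the symmetric algebra of \(\Lambda\otimes\Q\) modulo terms of degree at least \(j\). This identification is natural in \(\Lambda\). Put \(P=\sum_kf_kg_k\in\Sym^2(\Lambda\otimes\Q)\).

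For \(x\in C\), let \(\Lambda_x=\{f(x):f\in\Lambda\}\). Evaluation at \(x\) maps \(R\) onto \(\Q[\Lambda_x]\), and \(\mm\) onto its augmentation ideal. It sends \(P\) to zero, since \(q(x)=0\) and \(\Sym^2(\Lambda_x\otimes\Q)\) embeds in \(\Sq\). Let \(M=\bigoplus_{x\in C}\Q[\Lambda_x]\), and let \(M'\) be the image of \(R\) in \(M\). By the Artin--Rees lemma, there is some \(j\geq3\) with \(M'\cap\mm^jM\subset\mm^3M'\).

Choose \(\delta_0\in R\) corresponding to \(P/2\) modulo \(\mm^j\). By naturality its image lies in \(\mm^jM\), and so is also the image of some \(\delta_1\in\mm^3\). Then \(\delta=\delta_0-\delta_1\) has \(\delta_x=0\) for all \(x\in C\). Comparing terms of degree at most two gives
\begin{equation}\label{eq:moments}
\sum\delta(f)=0,\qquad\sum\delta(f)f=0,\qquad q_\delta=q.
\end{equation}
In particular, \(\sum\delta(f)\nabla f\,\nabla f^{T}\) is the identity. If \(\nu\) is any weighting of mass one, then \((\delta\nu)_x=\delta_x\nu_x=0\) on \(C\), and \(q_{\delta\nu}=q\) by \eqref{eq:moments}. It remains to choose \(\nu\) with \(\cost(\delta\nu)<\varepsilon\). By continuity, it suffices to do so with real coefficients.

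There is a smooth, compactly supported probability density \(\beta\) on \(E\) with \(\int|a|^2(\Delta\beta)^-\,da<\varepsilon\). Indeed, the Green's function of the unit ball with pole at the origin is non-negative and integrable, and when it is extended by zero, the negative part of its Laplacian is a point mass at the origin. So we may convolve it with a narrow bump function and normalise. Now replace \(\beta\) by \(N^{-d}\beta(\cdot/N)\), where \(d=\dim E\), which leaves this integral unchanged. By \eqref{eq:moments} and Taylor's theorem,
\[h(a):=\sum_f\delta(f)\beta(a-\nabla f)=\tfrac12\Delta\beta(a)+O(N^{-d-3}),\]
and both \(h\) and \(\beta\) vanish outside a ball of radius \(O(N)\). So we may fix \(N\) such that \(J=\int|a|^2h^-\,da\) is less than \(\varepsilon\).

For a large box \(\Phi\subset\Lambda\) and for \(u\in E\), set
\[\nu_u=\sum_{g\in\Phi}\beta(u+\nabla g)\,[\langle u,\cdot\rangle+g].\]
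The integral over \(u\) of the mass of \(\nu_u\) is \(|\Phi|\). If \(g-\operatorname{supp}\delta\subset\Phi\), then the coefficient of \(\langle u,\cdot\rangle+g\) in \(\delta\nu_u\) is \(h(u+\nabla g)\), so \(g\) contributes \(J\) to \(\int\cost(\delta\nu_u)\,du\). There are at most \(|\Phi|\) such \(g\). Only \(o(|\Phi|)\) other \(g\in\Lambda\) contribute, each by a bounded amount. So for a large enough box, \(\int\cost(\delta\nu_u)\,du<\varepsilon|\Phi|\). Hence for some \(u\), the cost of \(\delta\nu_u\) is less than \(\varepsilon\) times the mass of \(\nu_u\). Normalising this \(\nu_u\) gives the desired \(\nu\).
\end{proof}

A weighting with non-negative integer coefficients is a list of coordinate functions, and so describes a map into a Euclidean space. Our \(\mu\) has negative coefficients, but we will make it the initial term of a long arithmetic progression whose other terms have none.

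\begin{lemma}\label{lem:mono}
For any \(r\), there is a marked space \((E',q')\) such that, for every \(r\)-colouring of \(E'\), some morphism \(\phi:(E,q)\to(E',q')\) has \(\phi(C)\) monochromatic.
\end{lemma}
\begin{proof}
By Gallai's theorem \cite{grs}, there is some \(n\) such that every \(r\)-colouring of \(\{0,\dots,n\}^C\) contains a monochromatic set \(\{c\}\cup\{c+ke_x:x\in C\}\) with \(1\leq k\leq n\), where the \(e_x\) are the basis vectors. Take \(\mu\) from Lemma \ref{lem:weight} with \(\varepsilon=1/n\).

Let \(p\) be \(q-nq_{\mu^-}\), shifted by a constant so that \(p(0)=0\). By the bound on the cost, \(V=\R\times E\) is a marked space under \(q_V(t,y)=t\odot t+p(y)\). Identify each affine function \(f\) with the map \(x\mapsto(f(x),0)\) from \(E\) to \(V\), and let \(\iota(x)=(0,x)\). We extend our notation to formal sums \(\nu\) of affine maps \(E\to V\), writing \(q_\nu=\sum\nu(g)\,q_V\circ g\). Define
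\[\mu'=n\mu^-+[\iota],\qquad\mu^{(k)}=\Bigl(1-\frac kn\Bigr)\mu+\frac kn\mu'\quad(1\leq k\leq n).\]
Each \(\mu^{(k)}\) has non-negative coefficients, \(q_{\mu^{(k)}}-q\) is constant, and \(\mu^{(k)}_x=(k/n)\mu'_x\) for \(x\in C\).

Choose a positive integer \(M\) such that \((M/n)\mu\) and \((M/n)\mu'\) have integer coefficients. Then \(w_x=(M/n)\mu'_x\) is a multiset of points of \(V\), whose size \(L\) does not depend on \(x\). Also, \(M\mu^{(k)}\) is a multiset of \(kL\) affine maps, whose values at any \(x\in C\) form the multiset \(kw_x\).

Let \(A\subset V\) consist of \(0\) and all members of the \(w_x\) for \(x\in C\), and let \(n'=n|C|L\). Take \(D,N\) from Lemma \ref{lem:cube} for \(A\), \(n'\), and \(r\), and mark \(V^N\) by
\[Q(v_1,\dots,v_N)=\frac1{DM}\sum_iq_V(v_i).\]
We claim that for every \(r\)-colouring of \(A^N\), there is an affine map \(\phi:E\to V^N\) such that \(Q\circ\phi-q\) is constant and \(\phi(C)\) is a monochromatic subset of \(A^N\).

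Let \(W\) be the string given by Lemma \ref{lem:cube}. Give \(c\in\{0,\dots,n\}^C\) the colour of \(W(a)\), where \(a\in A^{n'}\) lists the multiset \(\sum_yc_yw_y\), padded with zeros. The order of the list does not affect this colour. Take \(c\) and \(k\) as in the first paragraph. Define \(\theta:E\to V^{n'}\) by listing first the maps in \(M\mu^{(k)}\), then the members of \(\sum_yc_yw_y\) as constants, and then zeros. For \(x\in C\), the point \(W(\theta(x))\) has the colour we gave to \(c+ke_x\). So \(\phi=W\circ\theta\) makes \(C\) monochromatic. Its coordinates are constants, together with \(D\) copies of \(M\mu^{(k)}\), so \(Q\circ\phi-q\) is constant. This proves the claim.

It remains to remove the constant. Let \(\sigma_1,\dots,\sigma_t\) be the values of \(Q\) on \(A^N\). Take \(E'=V^N\times\R^t\), where the \(i\)th factor of \(\R^t\) is marked by \(p_{-\sigma_i}\). Given an \(r\)-colouring of \(E'\), give \(v\in A^N\) the colour of \((v,e_i)\), where \(Q(v)=\sigma_i\), and take \(\phi\) from the claim. Since \(q\) vanishes on \(C\), the constant \(Q\circ\phi-q\) is the value of \(Q\) at every point of \(\phi(C)\), and so equals some \(\sigma_i\). Now \(x\mapsto(\phi(x),e_i)\) is the desired morphism.
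\end{proof}

\section{Finding a canonical copy}\label{sec:canon}

We now allow arbitrarily many colours. For the next two lemmas, fix a marked space \((E,q)\) and a finite \(X\subset E\), and let \(C=X\cap q^{-1}(0)\). We may assume that \(C\neq\emptyset\) and \(|X|\geq2\), as both lemmas are otherwise trivial. A morphism \(\phi\) from \((E,q)\) to a coloured marked space is \textit{isolating} if every point of \(\phi(C)\) is isolated in \(\phi(X)\).

Our plan is the one used by Sagdeev \cite{sagdeev} for Ramsey sets, which draws in turn on \cite{gst,cuboids,gsxy}. We colour embeddings by a pair of points that share a colour, in order to find a small monochromatic copy of \(C\), and then recover the scale on the diagonal of a product. Here \(X\) need not be Ramsey, and all maps must be morphisms.

\begin{lemma}\label{lem:small}
There are an integer \(N\geq1\) and a marked space \((E_1,q_1)\) such that every colouring of \(E_1\) admits either an isolating morphism, or a morphism \(\xi:(E,q/N)\to(E_1,q_1)\) with \(\xi(C)\) monochromatic.
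\end{lemma}
\begin{proof}
List as \((x_1,y_1),\dots,(x_P,y_P)\) the pairs of distinct points with \(x_p\in C\) and \(y_p\in X\). Choose affine functions \(\lambda_p\) with \(\lambda_p(x_p)=1\) and \(\lambda_p(y_p)=0\).

By Lemma \ref{lem:mono} and compactness, we may successively choose marked spaces \((H_p,h_p)\) and finite sets \(Z_p\subset h_p^{-1}(0)\) such that every colouring of \(Z_p\) with \(P^{|Z_1|\cdots|Z_{p-1}|}\) colours contains a monochromatic image of \(C\) under a morphism from \((E,q)\). Then every \(P\)-colouring of \(Z=\prod_pZ_p\) contains a monochromatic product \(\prod_p\theta_p(C)\), where the \(\theta_p\) are morphisms. To see this, colour each point of \(Z_P\) by the colouring it induces on the product of the earlier factors, choose \(\theta_P\), and continue backwards.

Move the origin of \(H_p\) so that \(\bar h_p(z)=|z|^2-\rho_p\). Write \(h_p=\sum_kf_k\odot g_k\), and extend \(f_k,g_k\) from \(H_p\times\{1\}\) to linear functions on \(H_p\times\R\). Set
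\[h^*_p(z,t)=\sum_kf_k(z,t)\odot g_k(z,t)+s_p(t),\qquad\text{where }s_p(t)=\bigl((1+\rho_p)t\bigr)\odot t.\]
Then \(\bar h^*_p(z,t)=|z|^2+t^2\), and \(h^*_p(z,1)-h_p(z)\) is constant. For real \(t\), the rule \(u\odot v\mapsto tu\odot tv\) defines an additive map on \(\Sq\). Applying it to the equation \(h_p(z)=0\) shows that
\begin{equation}\label{eq:cone}
h_p^*(tz,t)=s_p(t)\qquad\text{for all }z\in Z_p.
\end{equation}

Let \(E_1=E\times\prod_p(H_p\times\R)\), and put
\[q_1(x,v_1,\dots,v_P)=q(x)-\frac1N\sum_ps_p(\lambda_p(x))+\frac1N\sum_ph^*_p(v_p).\]
For large \(N\), this is a marked space. By \eqref{eq:cone}, each \(z\in Z\) gives a morphism
\[\phi_z(x)=\bigl(x,\ \lambda_1(x)(z_1,1),\ \dots,\ \lambda_P(x)(z_P,1)\bigr)\]
from \((E,q)\) to \((E_1,q_1)\).

Suppose that \(E_1\) is coloured so that no \(\phi_z\) is isolating. Colour each \(z\in Z\) by an index \(p\) for which \(\phi_z(x_p)\) and \(\phi_z(y_p)\) have the same colour. Take a monochromatic product \(\prod_j\theta_j(C)\), of colour \(p\) say, and fix \(z_j\in\theta_j(C)\) for each \(j\neq p\). For \(x\in E\), let \(\xi(x)\) be given by the formula for \(\phi_z(x_p)\), with \(z_p=\theta_p(x)\). The point \(\phi_z(y_p)\) does not depend on \(z_p\), so all of \(\xi(C)\) has the colour of this one point. Only the block \((\theta_p(x),1)\) of \(\xi(x)\) varies with \(x\), so \(q_1\circ\xi-q/N\) is constant. For \(x\in C\), we have \(q_1(\xi(x))=q(x_p)=0\), so this constant is zero, as desired.
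\end{proof}

\begin{lemma}\label{lem:level}
There is a marked space \((E',q')\) such that every colouring of \(E'\) admits a morphism \(\phi:(E,q)\to(E',q')\) that either is isolating or has \(\phi(C)\) monochromatic.
\end{lemma}
\begin{proof}
Take \(N\) from Lemma \ref{lem:small}. We construct marked spaces \((E_j,q_j)\) such that every colouring of \(E_j\) with no isolating morphism admits a morphism \((E,q/N)^j\to(E_j,q_j)\) under which \(C^j\) is monochromatic. By compactness, this morphism can then be taken from a fixed finite family \(\Xi_j\). The diagonal map is a morphism \((E,q)\to(E,q/N)^N\), so the case \(j=N\) proves the lemma. The case \(j=1\) is Lemma \ref{lem:small}.

Given \(E_j\), let \(C_j\) be the union of the sets \(\xi(C^j)\) for \(\xi\in\Xi_j\), and note that \(q_j\) vanishes on \(C_j\). Apply Lemma \ref{lem:mono} to \(C_j\) with \(|\Xi_1|\) colours to obtain a marked space \((H,h)\), and put \(E_{j+1}=E_1\times H\). Consider a colouring of \(E_{j+1}\) with no isolating morphism.

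Whenever \(h(v)=0\), the map \(u\mapsto(u,v)\) is a morphism \(E_1\to E_{j+1}\). So there is some \(\xi_v\in\Xi_1\) such that \(\xi_v(C)\times\{v\}\) is monochromatic. By the choice of \(H\), there is a morphism \(\theta:E_j\to H\) such that \(\xi_v\) is the same map \(\xi\) for all \(v\in\theta(C_j)\).

Now fix \(u\in\xi(C)\). As \(q_1(u)=0\), the map \(w\mapsto(u,\theta(w))\) is a morphism \(E_j\to E_{j+1}\). So there is some \(\xi'\in\Xi_j\) such that \(\{u\}\times\theta(\xi'(C^j))\) is monochromatic. It follows that all of \(\xi(C)\times\theta(\xi'(C^j))\) is monochromatic, which completes the induction.
\end{proof}

We can now prove our two main theorems.

\begin{proof}[Proof of Theorem \ref{thm:canon}]
Let \(\sigma_1,\dots,\sigma_t\) be the values of \(q\) on \(X\). Begin with \((E_0,q_0)=(\R^d,q)\) and \(X_0=X\). For \(j=1,\dots,t\), apply Lemma \ref{lem:level} to \((E_{j-1},q_{j-1}-\sigma_j)\) and \(X_{j-1}\), and add \(\sigma_j\) back to the resulting formal norm. This gives a marked space \((E_j,q_j)\) and, by compactness, a finite family \(\Phi_j\) of morphisms \((E_{j-1},q_{j-1})\to(E_j,q_j)\). In any colouring of \(E_j\), some member of \(\Phi_j\) makes the \(\sigma_j\)-level of \(X_{j-1}\) monochromatic, or isolates each of its points. Let \(X_j\) be the union of the images of \(X_{j-1}\) under \(\Phi_j\).

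Given a colouring of \(E_t\), choose such a \(\phi_t\in\Phi_t\), pull the colouring back to \(E_{t-1}\), choose \(\phi_{t-1}\in\Phi_{t-1}\), and so on. For each \(j\), the map \(\phi_{j-1}\circ\dots\circ\phi_1\) sends \(X\) injectively into \(X_{j-1}\), and preserves the value of the formal norm. So in the copy \(\phi_t\circ\dots\circ\phi_1(X)\), every level is monochromatic or consists of isolated points. For \(r\)-colourings, we use Lemma \ref{lem:mono} in place of Lemma \ref{lem:level}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
For necessity, colour \(y\in\R^n\) by \(\psi(\sum_iy_i\odot y_i)\), where \(n\geq d\) is large. Any copy of \(X\) is the image of \(X\) under an affine isometric embedding of \(\R^d\), and the pullback of \(\sum_iy_i\odot y_i\) along this embedding is a formal norm. So a monochromatic or rainbow copy gives the required \(q\). The colouring \(\psi(|y|^2)\) does the same for the algebraic version.

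For sufficiency in (i), compactness gives formal norms \(q_1,\dots,q_t\) such that, for every \(\psi\), some \(\psi\circ q_i\) is constant or injective on \(X\). Let \((E,q)\) be the product of \(t\) copies of \(\R^d\times\R\), the \(i\)th marked by \(q_i(x)-q_i(0)+p_{q_i(0)}(u)\). Placing \((x,1)\) in the \(i\)th factor and zero elsewhere gives a morphism \(\phi_i:(\R^d,q_i)\to(E,q)\). Apply Theorem \ref{thm:canon} to \(Y=\bigcup_i\phi_i(X)\) and \(q\). Given a colouring of the resulting \(\R^n\), identify \(Y\) with the copy that the theorem provides.

If \(\sigma\) is the value of \(q\) on a monochromatic level of \(Y\), let \(\psi(\sigma)\) be the colour of that level. Give every other \(\sigma\in\Sq\) a new colour of its own. If \(\psi\circ q_i\) is injective on \(X\), then \(\phi_i(X)\) is rainbow. If it is constant, then either \(\phi_i(X)\) is monochromatic, or it lies in a single level of isolated points and so is rainbow. This proves (i). The proof of (ii) is the same, except that all levels are monochromatic, and we extend \(\psi\) to an arbitrary \(r\)-colouring of \(\Sq\).

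Finally, suppose that \(X\subset F^d\) for a number field \(F\subset\R\). Take \(\Q\)-bases \((u_j)\) and \((v_j)\) of \(F\) that are dual under the trace form. It is standard that \(\sum_ju_jv_j=1\), and that \(\sum_j\alpha u_j\otimes v_j=\sum_ju_j\otimes\alpha v_j\) for all \(\alpha\in F\). Define \(\theta:\R\to\Sq\) by \(\theta(t)=\sum_j(tu_j)\odot v_j\). For any real affine function \(\ell\) and any \(x\in F^d\), we then have
\[\theta\bigl(|x|^2+\ell(x)\bigr)=\sum_{i,j}(u_jx_i)\odot(v_jx_i)+\sum_j\bigl(u_j\ell(x)\bigr)\odot v_j,\]
and the right-hand side is a formal norm. So the condition for the colouring \(\psi\circ\theta\) of \(\R\) implies the condition for the colouring \(\psi\) of \(\Sq\), as required.
\end{proof}

Note that \(\theta\) is injective, since \(\overline{\theta(t)}=t\). Taking \(\ell=0\) therefore gives a formal norm whose levels on an algebraic configuration are cut out by the spheres about the origin.

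\section{Finding a monochromatic or rainbow solution}\label{sec:solve}

Fix non-zero reals \(c_1,\dots,c_s\) with sum zero, where \(s\geq3\). Fix also a real vector space \(B\), an element \(b\in B\), and a colouring \(\psi\) of \(B\). A \textit{solution} is a tuple \(y\in B^s\) with
\begin{equation}\label{eq:linear}
c_1y_1+\dots+c_sy_s=b.
\end{equation}
It is monochromatic if the \(\psi(y_j)\) are all equal, and rainbow if they are all distinct. We will show that one of these always occurs. Related results are known for rainbow solutions modulo a prime \cite{conlon}, and for monochromatic integer solutions when the coefficients are \(\pm1\) \cite{st}.

We first transfer the problem to a compact group. Let \(F\subset\R\) be any countable field containing the \(c_j\), and let \(B_0\subset B\) be any countable \(F\)-subspace containing \(b\). We work with solutions in \(B_0\). The closure of the set of translates of \(\psi|_{B_0}\), in the space of equivalence relations on \(B_0\), carries an invariant probability measure. Label the classes of a random relation by independent uniform elements of \([0,1]\), and pass to an ergodic component. We obtain a translation-invariant, ergodic random colouring \(\omega:B_0\to[0,1]\) which, almost surely, partitions each finite set in the same way as some translate of \(\psi\).

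Translates of solutions are solutions. So if \(\psi\) has no monochromatic solution, then almost surely \(\omega\) has none, and likewise for rainbow solutions. Let \(\kappa\) be the distribution of \(\omega(0)\). If \(\psi\) uses at most \(r\) colours, then so does \(\omega\), and by ergodicity \(\kappa\) is supported on at most \(r\) points.

The characters of \(B_0\) form an \(F\)-vector space, where \(c\in F\) acts by \(\gamma\mapsto\gamma\circ c\). Let \(Z\) be the compact group dual to the \(F\)-span of the eigenvalues of our ergodic system. This span is countable and torsion-free, so \(Z\) is metrisable and connected. Each non-zero \(c\in F\) acts on \(Z\) as a continuous automorphism, and so preserves the Haar probability measure \(|\cdot|\). The natural map \(\iota:B_0\to Z\) is \(F\)-linear with dense image, and the Kronecker factor of the system is a quotient of \(Z\), on which \(B_0\) acts by rotation through \(\iota\).

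For a Borel set \(I\subset[0,1]\), let \(f_I:Z\to[0,1]\) be the conditional probability that \(\omega(0)\in I\) given the Kronecker factor, lifted to \(Z\). Its integral is \(\kappa(I)\). The next lemma is a version of a standard fact about this factor.

\begin{lemma}\label{lem:count}
Suppose that almost surely no solution has \(\omega(y_j)\in I_j\) for all \(j\). Then the convolution of the \(s\) functions \(z\mapsto f_{I_j}(z/c_j)\) vanishes at \(\iota(b)\).
\end{lemma}
\begin{proof}
The solutions form a coset of a subgroup of \(B_0^s\). Let \(\mathbb{E}\) be an invariant mean on this coset. For real measurable functions \(h_j\) of \(\omega\), bounded by one, set
\[T(h_1,\dots,h_s)=\mathbb{E}_y\int\prod_jh_j^{y_j},\]
where superscripts denote translation. We claim that \(T=0\) if some \(h_j\), say \(h_1\), is orthogonal to all eigenfunctions.

Shift \((y_1,y_2,y_3)\) by \((u+v,-c_1u/c_2,-c_1v/c_3)\), and average over \(u\) and \(v\) in finite sets \(U,V\subset B_0\). This does not change \(T\). Only the first factor depends on both \(u\) and \(v\), so the Cauchy--Schwarz inequality gives
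\[|T|^2\leq\avg_{u,u'\in U}\Bigl\|\avg_{v\in V}\bigl(h_1^uh_1^{u'}\bigr)^v\Bigr\|_1.\]
As \(V\) runs through a F\o lner sequence, the right-hand side tends to \(\avg_{u,u'}|\langle h_1^u,h_1^{u'}\rangle|\), by the mean ergodic theorem. As \(U\) then does the same, this tends to zero by Wiener's lemma, since the spectral measure of \(h_1\) has no atoms. This proves the claim.

By hypothesis, \(T\) vanishes on the indicators of the events \(\omega(0)\in I_j\). By the claim, we may replace these by their conditional expectations, so
\[\mathbb{E}_y\int_Z\prod_jf_{I_j}\bigl(z+\iota(y_j)\bigr)\,dz=0.\]
The integral is a continuous function of \((\iota(y_j))_j\in Z^s\). On continuous functions, \(\mathbb{E}\) induces a probability measure on the coset \(\{\sum c_jz_j=\iota(b)\}\). This measure is invariant under a dense subgroup of \(\{\sum c_jz_j=0\}\), so it is Haar measure. In particular it is invariant under diagonal translation, and so \(\prod_jf_{I_j}(z_j)\) has integral zero over the coset. That integral is the stated convolution.
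\end{proof}

For a non-zero character \(\gamma:Z\to\R/\Z\), we call \(V\subset Z\) a \textit{\(\gamma\)-arc} if it agrees up to a null set with \(\gamma^{-1}(J)\), for an arc \(J\) of length strictly between \(0\) and \(1\). Its \textit{midpoint} is that of \(J\). Such a set determines \(\gamma\) up to sign, because the Fourier transform of its indicator is supported on the integer multiples of \(\gamma\) and is non-zero at \(\gamma\).

Kneser's theorem \cite{kneser} says that if \(V,W\) have positive measure in a compact connected abelian group, then \(V+W\) has inner measure at least \(\min(1,|V|+|W|)\). It also says that if this inner measure equals \(|V|+|W|\) and is less than \(1\), then \(V\) and \(W\) are \(\gamma\)-arcs for a common \(\gamma\).

In \(Z\), both statements hold with \(\{1_V*1_W>0\}\) in place of \(V+W\). Indeed, choose shrinking symmetric neighbourhoods of zero along which the local averages of \(1_V\) and \(1_W\) converge almost everywhere to \(1_V\) and \(1_W\). Then almost all points of \(V\) and \(W\) have density one, and \(1_V*1_W\) is positive at the sum of any two such points.

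\begin{lemma}\label{lem:kneser}
Let \(V_1,\dots,V_s\subset Z\) have positive measure, with \(\sum_j|V_j|\geq1\), and suppose that \(1_{V_1}*\dots*1_{V_s}(z)=0\). Then \(\sum_j|V_j|=1\), the \(V_j\) are \(\gamma\)-arcs for a common \(\gamma\), and their midpoints sum to \(\gamma(z)+1/2\).
\end{lemma}
\begin{proof}
Let \(W_j=\{1_{V_1}*\dots*1_{V_j}>0\}\), so that \(|W_j|\geq\min(1,|W_{j-1}|+|V_j|)\) for \(j\geq2\). The sets \(W_{s-1}\) and \(z-V_s\) meet in a null set, so \(|W_{s-1}|\leq1-|V_s|\). This forces \(\sum_j|V_j|=1\) and \(|W_2|=|V_1|+|V_2|<1\). Hence \(V_1\) and \(V_2\) are arcs for a common character. By symmetry, the same is true of \(V_1\) and each \(V_j\), and the character is determined up to sign by \(V_1\). Finally, a convolution of arcs of total length one in \(\R/\Z\) vanishes only at the point opposite the sum of their midpoints.
\end{proof}

\begin{lemma}\label{lem:solve}
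If \(\psi\) has no monochromatic solution, then it has a rainbow solution. Moreover, it then uses more than \(s\) colours, unless \(|c_1|=\dots=|c_s|\).
\end{lemma}
\begin{proof}
Suppose that \(\kappa\) has an atom \(a\) of mass at least \(1/s\), and let \(U=\{f_{\{a\}}>0\}\), so that \(|U|\geq\kappa(\{a\})\). By Lemma \ref{lem:count}, we may apply Lemma \ref{lem:kneser} to the sets \(c_jU\). So the atom has mass exactly \(1/s\), and there is some \(\gamma\) such that \(U\) is a \((\gamma\circ c_j)\)-arc for every \(j\). Thus \(\gamma\circ c_j=\pm\gamma\circ c_1\), and so \(c_j=\pm c_1\). This proves the second statement. It also shows that no atom has mass above \(1/s\).

We may therefore partition \([0,1]\) into intervals \(I_1,\dots,I_s\) of positive \(\kappa\)-measure. The sets \(U_i=\{f_{I_i}>0\}\) have positive measure and cover almost all of \(Z\). Suppose that there is no rainbow solution. Then for every permutation \(\tau\), Lemma \ref{lem:kneser} applies to the sets \(c_jU_{\tau(j)}\) at the point \(\iota(b)\).

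Let \(\gamma\) be the character given by the identity permutation, and consider a transposition \((j\ k)\). As \(s\geq3\), it leaves some set \(c_lU_l\) in place, so its character is \(\pm\gamma\). Hence \(U_k\) is an arc for both \(\gamma\circ c_k\) and \(\gamma\circ c_j\), which gives \(c_j=\pm c_k\). So we may write \(c_j=\epsilon_jc_1\) with \(\epsilon_j=\pm1\), and both signs occur.

The \(U_i\) are now \((\gamma\circ c_1)\)-arcs of total measure one that cover almost all of \(Z\), so their midpoints \(m_i\) are distinct. But for every \(\tau\) we have
\[\sum_j\epsilon_jm_{\tau(j)}=\gamma(\iota(b))+\tfrac12.\]
Given \(i\neq k\), place them in positions of opposite sign, and then exchange them. This shows that \(2m_i=2m_k\) in \(\R/\Z\). So there are at most two distinct midpoints, contradicting \(s\geq3\).
\end{proof}

From now on, we take \(B=\R\otimes_{\Q}\R\), which is a real vector space through its first factor. We lift colourings of \(\Sq\) to \(B\) along the surjection \(u\otimes v\mapsto u\odot v\), and write \(o(x)=\sum_ix_i\otimes x_i\). Every affine map \(\ell:\R^d\to B\) has the form \(\sum_kf_k(x)\otimes v_k\) with the \(f_k\) affine, so the image of \(o+\ell\) in \(\Sq\) is a formal norm.

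\begin{proof}[Proof of Theorem \ref{thm:circuit}]
Let \(X=\{x_1,\dots,x_{d+2}\}\) affinely span \(\R^d\). Up to scaling, it has a unique affine dependency: a non-zero vector \(c\) with \(\sum c_j=0\) and \(\sum c_jx_j=0\). Let its non-zero entries be \(c_1,\dots,c_s\), so that \(s\geq3\), and put \(b=\sum c_jo(x_j)\). As \(\ell\) varies, the tuples \(y_j=o(x_j)+\ell(x_j)\) are exactly those for which \((y_1,\dots,y_s)\) solves \eqref{eq:linear}, with any remaining entries arbitrary.

If \(X\) is in general position, then \(s=d+2\), so (i) follows from Lemma \ref{lem:solve} and Theorem \ref{thm:char}.

For (ii), we have already noted necessity. Suppose that \(X\) is \((d+1)\)-Ramsey, and let \(\psi\) colour \(\Sq\). If \(\psi\) uses at most \(d+1\) colours, Theorem \ref{thm:char}(ii) gives a formal norm \(q\) with \(\psi\circ q\) constant on \(X\). Otherwise, there are enough colours to extend the solution given by Lemma \ref{lem:solve} to a monochromatic or rainbow tuple of length \(d+2\). So Theorem \ref{thm:char}(i) applies.

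For (iii), if the four points are affinely independent, we may choose \(\ell\) to make \(o+\ell\) constant on them. By (i), only the case \(d=2\) and \(s=3\) remains. Three non-zero reals with sum zero cannot all have the same absolute value. So by Lemma \ref{lem:solve}, every \(3\)-colouring has a monochromatic solution. Hence \(X\) is \(3\)-Ramsey by Theorem \ref{thm:char}(ii), and part (ii) of the present theorem finishes the proof.
\end{proof}

\section{Finding larger examples}\label{sec:large}

We recall a colouring of the kind used in \cite{egmrss}. Suppose that points \(x_j\) have an affine dependency \(c\) with integer entries, and that \(\beta=\sum c_j|x_j|^2\) is non-zero. The number \(\beta\) is the same for all copies of these points. Put \(R=\sum|c_j|\), and in any dimension let
\begin{equation}\label{eq:colouring}
\chi(x)=\bigl\lfloor R|x|^2/(2\beta)\bigr\rfloor\bmod R.
\end{equation}
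A monochromatic copy would give \(R/2\equiv\sum c_jt_j\pmod R\) with all \(t_j\in[0,1)\). But \(|\sum c_jt_j|<R/2\), so there is no such copy. For example, four colours avoid any parallelogram that is not a rectangle, and so no five-point set containing one is canonically Ramsey.

In the other direction, coefficients with little additive structure force solutions in very sparse colour classes. We keep the notation of Section \ref{sec:solve}, and use a moment estimate going back to Rudin \cite{rudin}.

\begin{lemma}\label{lem:sparse}
Let \(n=s-1\geq16k\), and suppose that distinct multisets of \(k\) indices from \(\{1,\dots,n\}\) give distinct sums of the \(c_j\). If \(\psi\) has no monochromatic solution, then every atom of \(\kappa\) has mass less than \((16k/n)^k\).
\end{lemma}
\begin{proof}
Suppose that \(a\) is an atom of mass \(\alpha\geq(16k/n)^k\), and let \(f=f_{\{a\}}\). Write \(a_j(\gamma)=|\hat f(\gamma\circ c_j)|/\alpha\). Expanding the convolution in Lemma \ref{lem:count} as a Fourier series gives
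\[\sum_{\gamma\neq0}a_1(\gamma)\cdots a_s(\gamma)\geq1.\]
Fix \(\gamma\neq0\). Choose unimodular \(\theta_j\) such that \(G(z)=\sum_{j\leq n}\theta_je^{-2\pi i\gamma(c_jz)}\) satisfies \(\alpha^{-1}\int fG=\sum_{j\leq n}a_j(\gamma)\). Our hypothesis gives \(\int|G|^{2k}\leq k!\,n^k\). So by H\"older's inequality for the probability density \(f/\alpha\),
\[\sum_{j\leq n}a_j(\gamma)\leq\bigl(\alpha^{-1}k!\,n^k\bigr)^{1/2k}\leq n/4.\]
The AM--GM inequality now gives \(a_2(\gamma)\cdots a_n(\gamma)\leq3^{1-n}\). By Cauchy--Schwarz and Parseval, we also have \(\sum_\gamma a_1(\gamma)a_s(\gamma)\leq1/\alpha\leq e^{n/16}\). Hence \(1\leq3^{1-n}e^{n/16}\), which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Given positive reals \(c_1,\dots,c_n\), let \(K\subset\R^{n-1}\) consist of the \(n\) vertices of a simplex, together with their weighted average with weights \(c_j\). Then \(K\) is not spherical, and its affine dependency is \((c_1,\dots,c_n,-\sum c_j)\). Both our examples have the form \(X=K\times C\), where some formal norm vanishes on \(C\). Note that a monochromatic solution of the equation for \(K\) then gives a formal norm \(q\) with \(\psi\circ q\) constant on \(X\).

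For (i), let \(n=32k\), where \(k=\lfloor(d-1)/32\rfloor\), and take \(c_1,\dots,c_n\) linearly independent over \(\Q\). Let \(C\) consist of \(\lfloor2^{k/2}/(n+1)\rfloor\) rational points on the unit circle. Then \(X\subset\R^d\) has exponential size. Let \(\psi\) be a colouring of \(\Sq\), lifted to \(B\). We may assume that it has no monochromatic solution. Choose \(F\) to contain the coordinates of \(X\), and \(B_0\) to contain \(o(X)\).

By Lemma \ref{lem:sparse}, we may partition \([0,1]\) into finitely many intervals \(I\) with \(\kappa(I)<2^{-k}\). Take an invariant mean on the group of affine maps \(\ell\) with coefficients in \(B_0\). For distinct \(x,y\in X\), the homomorphism \(\ell\mapsto\ell(x)-\ell(y)\) maps this group onto \(B_0\). So by the mean ergodic theorem, the probability that \(\omega(o(x)+\ell(x))\) and \(\omega(o(y)+\ell(y))\) lie in the same interval has mean \(\sum_I\kappa(I)^2<2^{-k}\). There are fewer than \(2^k\) pairs in \(X\), so for some \(\ell\), the map \(\omega\circ(o+\ell)\) is injective on \(X\) with positive probability. After adding a constant to \(\ell\), the map \(\psi\circ(o+\ell)\) is therefore injective on \(X\). Thus \(X\) is canonically Ramsey by Theorem \ref{thm:char}.

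For (ii), fix \(k\) with \(2k/(k+3)>2-\varepsilon\), and let \(n\) be a large prime. By a theorem of Bose and Chowla \cite{bc}, there are positive integers \(c_1,\dots,c_n\leq n^k\) satisfying the hypothesis of Lemma \ref{lem:sparse}. By that lemma and Theorem \ref{thm:char}, \(X\) is \(r\)-Ramsey for \(r=\lfloor(n/16k)^k\rfloor\). The colouring \eqref{eq:colouring} has no monochromatic copy of \(K\), and uses \(R\leq L:=2n^{k+1}\) colours. It remains to choose a small \(C\) with no rainbow copy.

We take \(C\subset\{0,1\}^D\), where \(D=\lceil2\log_2L\rceil\). The formal norm \(\sum_ix_i\odot(x_i-1)\) vanishes on this cube. As \(|x|^2\) is affine on the cube, the colouring of any copy of \(C\) has the form \(\lfloor\ell(x)\rfloor\bmod R\) for some affine function \(\ell\) on \(\R^D\), whose coefficients we may reduce into \([0,R)\). This colouring of the cube is determined by the position of \(\ell\) relative to at most \(2^D(D+1)R\) hyperplanes in \(\R^{D+1}\). So there are only \(e^{O(D^2)}\) such colourings.

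Choose \(m=\lceil D^2\sqrt L\rceil\) points of the cube independently and uniformly. They are distinct with probability at least \(1/2\). By the birthday bound, they are rainbow in any one \(L\)-colouring with probability at most \(e^{-m(m-1)/2L}=e^{-\Omega(D^4)}\). So some \(m\)-point set \(C\) has no rainbow copy in \eqref{eq:colouring}, and \(X\) is not canonically Ramsey. Finally, \(|X|=n^{(k+3)/2+o(1)}\), so \(r\geq|X|^{2-\varepsilon}\) for large \(n\).
\end{proof}

\section{Concluding remarks}

The deduction of Theorem \ref{thm:char} from Theorem \ref{thm:canon} applies equally to asymmetric problems. Suppose that \(X_1,\dots,X_r\) have algebraic coordinates, and that every \(\R^n\) has an \(r\)-colouring with no copy of \(X_i\) in colour \(i\) for any \(i\). Then the same argument shows that a spherical colouring achieves this. So for such problems, nothing is lost by the usual practice of searching only among spherical colourings.

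Theorem \ref{thm:char} removes the geometry and the ambient dimension, but it is not a finite test: one must still decide whether a linear system has a monochromatic or rainbow solution in every colouring. For a single equation, Lemma \ref{lem:solve} does this. For larger systems, Theorem \ref{thm:large} shows that the answer is less simple, and the Kronecker factor no longer controls the relevant averages in general. The smallest case left by Theorem \ref{thm:circuit} is that of four points on a line, which gives two equations. As \(\{0,1,2,3\}\) is not canonically Ramsey, we ask the following:

\begin{question}
Is any set of four collinear points canonically Ramsey?
\end{question}

\end{document}
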